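\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bb}{\boldsymbol{\beta}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\ }
\allowdisplaybreaks

\title{Sharp eigenvalue asymptotics for the data augmentation algorithm in high-dimensional robit regression}
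\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Robit regression is a robust alternative to probit and logistic regression, with a link based on the Student's $t$-distribution with $\nu$ degrees of freedom. Under a normal prior, the posterior is usually explored with a Data Augmentation (DA) Markov chain. Mukherjee, Khare and Chakraborty proved that the eigenvalues of this chain are summable when $\nu>2$. We determine the rate at which they decay. For every $\nu>0$, every proper normal prior, every response vector and every design matrix of rank $r\ge1$, the $j$th eigenvalue equals $\exp\{-c_*j^{1/(2r)}+O(\log j)\}$, with an explicit constant $c_*$. Under a non-orthogonality condition on the design, which cannot be dropped, we identify the eigenvalues up to constant factors. For almost every design with $2\le n\le p$ they are of exact order $j^{(\nu-1)/4}\exp\{-c_*j^{1/(2n)}\}$. Finally, the chain is never geometrically ergodic when the prior precision matrix is singular. Thus it is trace class, or geometrically ergodic, exactly when the normal prior is proper.
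\end{abstract}

\noindent\textbf{MSC:} Primary 60J05; secondary 60J22, 47B06.

\noindent\textbf{Keywords:} Markov chain Monte Carlo, binary regression, trace class, Weyl law, geometric ergodicity.

\tableofcontents

\section{Introduction}

Let $Y_1,\dots,Y_n$ be independent binary responses with observed values $\y$, and let the predictors $\x_1,\dots,\x_n\in\R^p$ be the rows of the design matrix $X$. The Bayesian robit model \cite{AC,Roy} is
\[
P(Y_i=1\mid\bb)=F_\nu(\x_i^T\bb),\qquad \bb\sim\cN_p(\bb_a,\Sigma_a^{-1}),
\]
where $F_\nu$ is the CDF of the Student's $t$-distribution with $\nu$ degrees of freedom. The heavy tails of $F_\nu$ limit the influence of outliers. The choice $\nu=1$ gives the Cauchy link.

The posterior $\pi(\cdot\mid\y)$ is sampled with the help of latent variables. Take independent $\lambda_i\sim\mathrm{Gamma}(\nu/2,\nu/2)$, in the shape--rate parametrization, let $Z_i\mid\lambda_i,\bb\sim\cN(\x_i^T\bb,1/\lambda_i)$, and put $Y_i=1_{\{Z_i>0\}}$. With $\Lambda=\mathrm{diag}(\lambda_i)$, this gives the Data Augmentation (DA) chain studied by Roy \cite{Roy}.

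\medskip
\noindent\textbf{Algorithm 1} (one transition $\bb\to\bb'$ of the robit DA chain).
\begin{enumerate}
\item Independently for each $i$, draw $z_i$ from the $t_\nu$ law with location $\x_i^T\bb$, restricted to $(0,\infty)$ if $y_i=1$ and to $(-\infty,0)$ if $y_i=0$. Then draw $\lambda_i\sim\mathrm{Gamma}\big(\frac{\nu+1}2,\frac{\nu+(z_i-\x_i^T\bb)^2}2\big)$.
\item Draw $\bb'\sim\cN_p\big((X^T\Lambda X+\Sigma_a)^{-1}(X^T\Lambda\mathbf z+\Sigma_a\bb_a),\ (X^T\Lambda X+\Sigma_a)^{-1}\big)$.
\end{enumerate}

The chain is Harris ergodic, and its Markov operator $K$ on $L^2(\pi(\cdot\mid\y))$ is self-adjoint and positive. It is called \emph{trace class} if $K$ is compact and its eigenvalues $1=\alpha_0\ge\alpha_1\ge\cdots$ are summable. This implies geometric ergodicity, and hence central limit theorems for ergodic averages. It is also the main hypothesis in comparisons with sandwich algorithms \cite{KH} and in methods for estimating the spectrum \cite{CK19,QHK}. See \cite{RKH} for a survey.

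Roy \cite{Roy} proved geometric ergodicity for $g$-priors and designs of full column rank, under an upper bound on $n$, and raised the question of removing all restrictions on $n,\nu,\y,X,\bb_a,\Sigma_a$. The strongest answer we know of is due to Mukherjee, Khare and Chakraborty \cite[Theorem 1]{MKC}: if $\nu>2$, then $K$ is trace class for all data and all proper normal priors. Trace-class results are also available for the probit DA chain \cite{CK17} and for samplers in Student's $t$ linear regression \cite{Ham}. These papers show that the trace is finite, and do not determine the size of the eigenvalues. Exact spectra are known for conjugate models \cite{DKS}, where the eigenfunctions are orthogonal polynomials. The recent mixing time bounds in \cite{AZ,LZ} address a different question and use log-concavity, which the robit likelihood lacks.

The main contribution of this paper is to \emph{replace summability by a sharp asymptotic formula, valid for all $\nu>0$}. For arbitrary $n,p,\y,X\neq0,\bb_a$ and positive definite $\Sigma_a$, we prove that
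\begin{equation}\label{eq:main}
\alpha_j=\exp\Big\{-\sqrt{2\pi\nu}\,\Big(\frac{j}{\vol\cB}\Big)^{1/(2r)}+O(\log j)\Big\},\qquad j\to\infty .
\end{equation}
Here $r$ is the rank of $X$, and $\cB\subset\CC^r$ is an explicit set built from $X$, $\y$ and $\Sigma_a$. Outside an exceptional family of designs we \emph{determine $\alpha_j$ up to constant factors}. We also show that the range of priors is the largest possible. If $\Sigma_a$ is singular, \emph{the chain is not even geometrically ergodic}. By contrast, the probit DA chain is geometrically ergodic under a flat prior \cite{RH}. All our asymptotic statements are for fixed data. They do not bound the spectral gap in terms of $n$ and $p$.

The extension of the trace-class property to $\nu\le2$ is the easy part. It follows the plan of \cite{MKC}: drop the truncation of the latent variables, and bound the reciprocal of the likelihood by a polynomial. Formula \eqref{eq:main} needs a different argument, because the truncation changes the leading constant. We count eigenvalues by a volume in position--frequency space, a principle developed for integral operators by Widom \cite{Wid}. To localize the count we use the variational description of ridge leverage scores, or regularized Christoffel functions, of Pauwels, Bach and Vert \cite{PBV}. The asymptotic results of those papers concern convolution kernels and do not apply to $K$. Our test functions are Gaussian wave packets whose width is adapted to the distance from the truncation boundaries.

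Section \ref{sec:main} states and proves the main theorem. Section \ref{sec:flat} treats singular $\Sigma_a$. Section \ref{sec:ill} works out explicit formulas in a low-dimensional and a high-dimensional setting, and examines an exceptional design. Auxiliary estimates are proved in two appendices.

\section{Eigenvalue asymptotics for the DA chain}\label{sec:main}

In this section $\Sigma_a$ is positive definite and $r=\operatorname{rank}X\ge1$. (If $X=0$, the chain produces independent draws.) Observations with $\x_i=0$ do not affect the chain, and we discard them. Put
\[
w_i=(2y_i-1)\Sigma_a^{-1/2}\x_i,\qquad b_i=(2y_i-1)\x_i^T\bb_a ,
\]
and identify the span of the $w_i$ isometrically with $\R^r$. For $v\in\R^r$ let $S(v)=\{i:w_i^Tv>0\}$. This is the set of observations that are correctly classified far out in the direction $v$. For $S\subset[n]=\{1,\dots,n\}$ let
\[
G_S=\sum_{i\in S}\lambda_iw_iw_i^T,\qquad G=G_{[n]},
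\]
where the $\lambda_i$ are independent $\mathrm{Gamma}(\nu/2,\nu/2)$ variables. Call $S$ \emph{spanning} if $\{w_i:i\in S\}$ spans $\R^r$. For spanning $S$ and $\zeta\in\CC^r$ define
\[
\|\zeta\|_S=\min\Big\{\sum_{i\in S}|\gamma_i|:\ \gamma_i\in\CC,\ \sum_{i\in S}\gamma_iw_i=\zeta\Big\},\qquad
\sigma_S(\zeta)=\E\exp(-\zeta^*G_S^{-1}\zeta).
\]
The unit ball of $\|\cdot\|_S$ is a complex version of Elfving's set in optimal design \cite{Elf}. The set $\cC=\{\zeta\in\CC^r:S(\re\zeta)\text{ is spanning}\}$ is a nonempty open cone. On it we put $H(\zeta)=-\log\sigma_{S(\re\zeta)}(\zeta)$. With $\vol$ denoting Lebesgue measure on $\CC^r=\R^{2r}$, let
\[
\cB=\{\zeta\in\cC:\|\zeta\|_{S(\re\zeta)}\le1\},\qquad
\cV(t)=\pi^{-r}\vol\{\zeta\in\cC:H(\zeta)<t\}.
\]
Then $0<\vol\cB<\infty$. Along each ray $H$ increases continuously from $0$ to $\infty$, and its sublevel sets are bounded, so $\cV$ is an increasing bijection of $[0,\infty)$.

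The last part of the theorem uses the following non-orthogonality condition.
\begin{quote}
\textbf{(NO)} If $w_i^Tv\ne0$ for all $i$, then the span of $\{w_i:i\in S(v)\}$ is not one of the hyperplanes $w_1^\perp,\dots,w_n^\perp$ of $\R^r$.
\end{quote}
For $r\ge2$, it holds whenever $X\Sigma_a^{-1}X^T$ has no zero entry. For $r=1$, it says that the $w_i$ take both signs. We write $f\asymp g$ if $f/g$ lies between two positive constants.

\begin{theorem}\label{thm:main}
Let $\nu>0$, and let $n$, $p$, $\y$, $X\ne0$, $\bb_a$ and the positive definite matrix $\Sigma_a$ be arbitrary.
\begin{enumerate}
\item[(a)] The operator $K$ is trace class.
\item[(b)] As $j\to\infty$,
\[
-\log\alpha_j=\sqrt{2\pi\nu}\,(j/\vol\cB)^{1/(2r)}+O(\log j).
\]
\item[(c)] If \textup{(NO)} holds, then $\alpha_j\asymp\exp\{-\cV^{-1}(j)\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
The proof has eight steps. The letters $c,C$ denote positive constants that depend only on $\nu,\y,X,\bb_a,\Sigma_a$ and may change from line to line. A scalar added to a matrix stands for that multiple of the identity. We write $\phi$ for the standard normal density on $\R^r$, and
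\[
d(v)=\min_i|w_i^Tv|,\qquad L_S(v)=\prod_{i\in S}F_\nu(w_i^Tv+b_i),\qquad L=L_{[n]}.
\]
For any $S$ and $a\ge1$, put $\sigma_S(\zeta;a)=\E\exp\{-\zeta^*(G_S+a)^{-1}\zeta\}$. Lemmas \ref{lem:t} and \ref{lem:sym} give
\begin{equation}\label{eq:basic}
1/L(v)\le C(1+|v|)^{n\nu},\qquad \sigma_S(\zeta;a)\le\sigma_{[n]}(\zeta;a)\le Ce^{Ca-c|\zeta|}.
\end{equation}

\step{Step I: Standardization and a factorization of $K$.}
Set $\theta=\Sigma_a^{1/2}(\bb-\bb_a)$ and $u_i=(2y_i-1)z_i-b_i$. The component of $\theta$ orthogonal to all the $w_i$ is redrawn independently at each iteration and affects nothing else. Removing it does not change the nonzero eigenvalues, so we take $\theta\in\R^r$.

In this proof $\PP$ and $\E$ refer to the \emph{untruncated} model. In it, $\theta\sim\cN(0,I)$ is independent of $\lambda$, and given $(\theta,\lambda)$ the $u_i$ are independent $\cN(w_i^T\theta,1/\lambda_i)$ variables. Let
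\[
\cE_S=\{u_i+b_i>0\text{ for all }i\in S\},\qquad \cE=\cE_{[n]}.
\]
Then $\PP(\cE_S\mid\theta)=L_S(\theta)$, and the joint posterior is $\PP(\cdot\mid\cE)$. Define an operator $R$, from the square integrable complex functions of $(u,\lambda)$ to $L^2(\phi L\,d\theta)$, by
\[
Rg=\E[1_\cE g\mid\theta]/L(\theta).
\]
It is a contraction, its adjoint is $R^*f=1_\cE\E[f(\theta)\mid u,\lambda]$, and $K=RR^*$.

\step{Step II: The trace-class property.}
Let $q(\cdot\mid u,\lambda)$ be the conditional density of $\theta$. It is normal with covariance $(I+G)^{-1}$, and given $\lambda$ its mean has the $\cN(0,I-(I+G)^{-1})$ law. A Gaussian integration gives
\[
\tau(v)^2:=\frac{\E\,q(v\mid u,\lambda)^2}{\phi(v)}
=(2\pi)^{-r/2}\,\E\Big[\frac{\det(I+G)}{\det(I+2G)^{1/2}}\,e^{-v^T(I+2G)^{-1}v/2}\Big].
\]
We have $G\preceq C\sum_i\lambda_i$, and $\sum_i\lambda_i$ has an exponential tail. Splitting the expectation according to whether $\sum_i\lambda_i\le|v|$ shows that $\tau(v)\le Ce^{-c|v|}$. By Bayes' formula and the Cauchy--Schwarz inequality,
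\begin{equation}\label{eq:point}
\phi(v)^{1/2}\,\big|\E[g\mid\theta=v]\big|\le\tau(v)\|g\|\le Ce^{-c|v|}\|g\|.
\end{equation}
Put $\kappa_v=1_\cE\,q(v\mid u,\lambda)/(\phi L)^{1/2}(v)$. Using \eqref{eq:basic} for the last bound, we have
\begin{equation}\label{eq:kappa}
\langle g,\kappa_v\rangle=(\phi L)^{1/2}(v)\,Rg(v),\qquad
\|Rg\|^2=\int|\langle g,\kappa_v\rangle|^2dv,\qquad
\|\kappa_v\|\le Ce^{-c|v|}.
\end{equation}
Hence $\operatorname{tr}K=\int\|\kappa_v\|^2dv<\infty$, which proves (a).

\step{Step III: A local count of eigenvalues.}
Let $t$ be large, and define
\begin{equation}\label{eq:max}
\ell(v)=\langle(R^*R+e^{-t})^{-1}\kappa_v,\kappa_v\rangle
=\max_g\big\{2\re\langle g,\kappa_v\rangle-\|Rg\|^2-e^{-t}\|g\|^2\big\}.
\end{equation}
Expanding in an eigenbasis of $R^*R$ and using \eqref{eq:kappa}, we get
\[
\cD(t):=\sum_{j\ge0}\frac{\alpha_j}{\alpha_j+e^{-t}}=\int\ell(v)\,dv .
\]
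Writing $\langle g,\kappa_v\rangle=\langle Rg,f\rangle+\langle g,\kappa_v-R^*f\rangle$ in \eqref{eq:max} shows that, for every $f$,
\begin{equation}\label{eq:min}
\ell(v)\le\|f\|^2+e^t\|\kappa_v-R^*f\|^2 .
\end{equation}
Thus any $f$ gives an upper bound for $\ell(v)$, and any $g$ gives a lower bound. Steps IV--VII prove that
\begin{equation}\label{eq:goal}
\cD(t)=\cV(t)+O\big(t^{2r-1}h(t)\big),\qquad
h(t)=\begin{cases}1&\text{if (NO) holds,}\\ \log t&\text{otherwise.}\end{cases}
\end{equation}

Taking $f=0$ in \eqref{eq:min}, we can fix $C_0$ such that $\int_{|v|>C_0t}\ell(v)\,dv\le1$. By \eqref{eq:basic} we can also require that $H(\zeta)<t$ implies $2|\zeta|\le C_0t$. Call $v$ \emph{regular} if $|v|\le C_0t$ and $d(v)\ge d_0:=1+2\max_i|b_i|$.

\step{Step IV: Wave packets.}
Fix $v$ with $|v|\le C_0t$. Write $d=d(v)$, $S=S(v)$, $J=[n]\setminus S$, and $\zeta=v/2+\ii\xi$ for $\xi\in\R^r$. Let $\mu(d\xi)=(2\pi)^{-r}d\xi$. Put
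\[
A=\max\{1,Mt/d^2\}\ \text{ if $v$ is regular},\qquad A=1\ \text{ otherwise},
\]
where $M$ is a large constant. In the factors $e^{-cMt}$ below, $c$ does not depend on $M$. Let $\psi_{\Gamma,\xi}$ be the functions defined in Appendix \ref{app:gauss} for these values of $v$ and $A$. In particular, $\psi_{0,\xi}(x)=\exp(-A|x|^2/2+\zeta^Tx)$. For a bounded measurable set $\Omega\subset\R^r$ define
\[
f_\xi(\theta)=\frac{\psi_{0,\xi}(\theta-v)}{(\phi L)^{1/2}(v)},\qquad f_\Omega=\int_\Omega f_\xi\,\mu(d\xi).
\]
Then
\begin{equation}\label{eq:packet}
\big((\phi L)^{1/2}f_\Omega\big)(v+x)=\Big(\frac{L(v+x)}{L(v)}\Big)^{1/2}e^{-(2A+1)|x|^2/4}\int_\Omega e^{\ii\xi^Tx}\mu(d\xi).
\end{equation}
Lemma \ref{lem:t} and Plancherel's theorem give
\begin{equation}\label{eq:fnorm}
\|f_\Omega\|^2\le\{1+C(1+d)^{-2}\}\,\mu(\Omega).
\end{equation}
Fourier inversion at $x=0$ of the Gaussian function $x\mapsto\psi_{0,0}(x)\,q(v+x\mid u,\lambda)$ gives
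\begin{equation}\label{eq:inv}
\kappa_v-R^*f_\Omega=1_\cE\int_{\Omega^c}\E[f_\xi\mid u,\lambda]\,\mu(d\xi).
\end{equation}

\step{Step V: An upper bound for $\ell(v)$.}
Add to the model an observation $u'$, equal to $\theta$ plus independent $\cN(0,I/(80A))$ noise. Put
\[
\tilde\theta=(G+80A)^{-1}\Big(\sum_i\lambda_iu_iw_i+80Au'\Big),\quad
\Gamma=-(I+G+80A)^{-1},\quad x=(I+\Gamma)\tilde\theta-v .
\]
Given $(u,u',\lambda)$, the law of $\theta$ is $\cN(v+x,-\Gamma)$. Given $\lambda$, the law of $v+x$ is $\cN(0,I+\Gamma)$. By \eqref{eq:inv}, Lemma \ref{lem:gauss}(i) and the conditional Jensen inequality,
\begin{equation}\label{eq:jensen}
\|\kappa_v-R^*f_\Omega\|^2\le\frac1{(\phi L)(v)}\,
\E\Big[\PP(\cE\mid\tilde\theta,\lambda)\,\Big|\int_{\Omega^c}\psi_{\Gamma,\xi}(x)\,\mu(d\xi)\Big|^2\Big].
\end{equation}
Since $(1-40s)(1+80s)\ge1$ for $0\le s\le1/80$, we also have
\begin{equation}\label{eq:order}
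\Gamma+40A\Gamma^2\preceq-(-\Gamma^{-1}+80A)^{-1}\preceq-(G+161A)^{-1}.
\end{equation}

Suppose first that $v$ is not regular. Bound the conditional probability by $1$ and apply Lemma \ref{lem:gauss}(ii) given $\lambda$. The right side of \eqref{eq:jensen} is then at most $CL(v)^{-1}\int_{\Omega^c}\sigma_{[n]}(\zeta;161)\,\mu(d\xi)$. Taking for $\Omega$ a centered ball of radius $Ct$, we get from \eqref{eq:basic}, \eqref{eq:min} and \eqref{eq:fnorm} that
\begin{equation}\label{eq:crude}
\ell(v)\le Ct^r .
\end{equation}

Now let $v$ be regular, and put $d_i=|w_i^Tv|$. Given $\lambda$, the weighted least squares residuals $e_i=u_i-w_i^T\tilde\theta$ form a centered normal vector. This vector is independent of $\tilde\theta$, and its covariance is at most $\Lambda^{-1}$. Let $m_i=(-w_i^T\tilde\theta-b_i)_+$ for $i\in J$. On $\cE$ we have $\sum_J\lambda_im_ie_i\ge\sum_J\lambda_im_i^2$, so
\[
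\PP(\cE\mid\tilde\theta,\lambda)\le\exp\Big(-\frac12\sum_{i\in J}\lambda_im_i^2\Big).
\]
Next, $m_i\ge(d_i/2-|w_i||\tilde\theta-v|)_+$ and $\tilde\theta-v=(I+\Gamma)^{-1}(x-\Gamma v)$. Therefore $m_i^2\ge d_i^2/8-C(|x|^2+|\Gamma v|^2)$. Replace $\lambda_i$ by the smaller number $\varepsilon\min(\lambda_i,A)$, with a small constant $\varepsilon$, and then insert this bound. We obtain
\[
\PP(\cE\mid\tilde\theta,\lambda)\le\exp\Big(-c\sum_{i\in J}\min(\lambda_i,A)d_i^2\Big)\,e^{A|x|^2/2+A|\Gamma v|^2}.
\]
Lemma \ref{lem:gauss}(ii) and \eqref{eq:order} now bound the right side of \eqref{eq:jensen} by
\[
\frac C{L(v)}\,\E\Big[\exp\Big(-c\sum_{i\in J}\min(\lambda_i,A)d_i^2\Big)\int_{\Omega^c}e^{-\zeta^*(G+161A)^{-1}\zeta}\mu(d\xi)\Big].
\]
The event that $\lambda_i>A$ for some $i\in J$ contributes at most
\[
Ct^{n\nu}e^{-cMt}\,\E\det(G+161A)^{1/2}\le e^{-2t},
\]
provided $M$ is large. On the complementary event $G\preceq G_S+CA$. Moreover, $G_S$ is independent of $(\lambda_i)_{i\in J}$, and by Lemma \ref{lem:t},
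\[
\prod_{i\in J}\E e^{-c\lambda_id_i^2}\le C\prod_{i\in J}d_i^{-\nu}\le CL(v).
\]
Consequently, for some constant $C_1$,
\[
\|\kappa_v-R^*f_\Omega\|^2\le C_1\int_{\Omega^c}\sigma_S(\zeta;C_1A)\,\mu(d\xi)+e^{-2t}.
\]
Choose $\Omega=\{\xi:C_1e^t\sigma_S(\zeta;C_1A)>1\}$. By \eqref{eq:basic}, it lies in a ball of radius $Ct$. From \eqref{eq:min} and \eqref{eq:fnorm} we conclude that, for regular $v$,
\begin{equation}\label{eq:upper}
\ell(v)\le\int\min\{1,C_1e^t\sigma_S(\zeta;C_1A)\}\,\mu(d\xi)+Ct^r/d^2+1 .
\end{equation}

\step{Step VI: A lower bound for $\ell(v)$.}
Let $v$ be regular and let $S$ be spanning. We construct an unbiased estimator of $f_\Omega(\theta)$ from the observations in $S$. Take $a=CA\ge A$ with $a\sum_Sw_iw_i^T\succeq80A$, and define
\[
\Phi_\xi(\lambda)=1_{\{\min_S\lambda_i>a\}}\exp\{-\zeta^*(G_S-40A)^{-1}\zeta\}.
\]
By Lemma \ref{lem:sym}(iii), $\E\Phi_\xi\ge e^{-H(\zeta)-CA}$. In this step put
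\[
\Gamma=G_S^{-1},\qquad \hat\theta=\Gamma\sum_{i\in S}\lambda_iu_iw_i,\qquad x=\hat\theta-v .
\]
On $\{\min_S\lambda_i>a\}$ we have $\|\Gamma\|\le1/(80A)$ and $\Gamma+40A\Gamma^2\preceq(G_S-40A)^{-1}$. For bounded $\Omega$, let $g$ vanish off this event, and on it let
\[
g=\frac1{(\phi L)^{1/2}(v)}\int_\Omega\frac{\Phi_\xi(\lambda)}{\E\Phi_\xi}\,\psi_{\Gamma,\xi}(x)\,\mu(d\xi).
\]
Given $(\theta,\lambda)$, the law of $\hat\theta$ is $\cN(\theta,\Gamma)$. The two parts of Lemma \ref{lem:gauss} therefore give
\begin{equation}\label{eq:g}
\E[g\mid\theta]=f_\Omega(\theta),\qquad
\E\big[e^{A|x|^2/2+A|\Gamma v|^2}|g|^2\big]\le\frac C{L(v)}\int_\Omega\frac{\mu(d\xi)}{\E\Phi_\xi}.
\end{equation}

Our test function in \eqref{eq:max} is $g_0=L_S(v)1_\cE g$. We first bound its norm. Since $g$ depends only on $(u_i,\lambda_i)_{i\in S}$,
\[
\|g_0\|^2\le L_S(v)\,\E[|g|^2L_J(\theta)]\le L(v)\,\E[|g|^2e^{C|\theta-v|}],
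\]
by Lemma \ref{lem:t}. Given $(u_i,\lambda_i)_{i\in S}$, the vector $\theta-v$ is normal with mean $(I+\Gamma)^{-1}(x-\Gamma v)$ and covariance at most $I$. As $A\ge1$, the conditional mean of $e^{C|\theta-v|}$ is at most $Ce^{A|x|^2/2+A|\Gamma v|^2}$. Hence there is a constant $C_2$ such that
\begin{equation}\label{eq:g0}
1/\E\Phi_\xi\le e^{H(\zeta)+C_2A},\qquad \|g_0\|^2\le\int_\Omega e^{H(\zeta)+C_2A}\mu(d\xi).
\end{equation}
Choose $\Omega=\{\xi:H(\zeta)+C_2A<t\}$. Then $\mu(\Omega)\le Ct^r$.

Next we show that the constraints indexed by $S$ remove very little of $g$. For $i\in S$, the residual $u_i-w_i^T\hat\theta$ is, given $\lambda$, independent of $\hat\theta$ and centered normal with variance at most $1/\lambda_i$. Where $g\neq0$, this variance is at most $1/A$. We also have $w_i^Tv+b_i\ge d/2$. So $u_i+b_i\le0$ forces either $|w_i^Tx|\ge d/4$ or a residual of at most $-d/4$. Use the weight $e^{A|x|^2/2}$ in \eqref{eq:g} in the first case, and a normal tail bound in the second. For large $M$ this gives
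\begin{equation}\label{eq:leak}
\|g1_{\cE_S^c}\|^2\le Ce^{-cAd^2}L(v)^{-1}e^t\mu(\Omega)\le Ct^{n\nu+r}e^{t-cMt}\le e^{-2t}.
\end{equation}

Conditional independence given $\theta$ yields
\[
Rg_0(\theta)=\frac{L_S(v)}{L_S(\theta)}\Big(f_\Omega(\theta)-\E[g1_{\cE_S^c}\mid\theta]\Big).
\]
By \eqref{eq:basic}, \eqref{eq:point} and \eqref{eq:leak}, the function $\theta\mapsto\langle g_0,\kappa_\theta\rangle$ differs by at most $Ce^{-t-c|\theta|}$ from
\[
\Psi(\theta)=\frac{L_S(v)}{L_S(\theta)}\,\big((\phi L)^{1/2}f_\Omega\big)(\theta).
\]
By \eqref{eq:packet} and Lemma \ref{lem:t}, $\Psi(v)=\mu(\Omega)$ and $\int|\Psi|^2d\theta\le(1+C/d^2)\mu(\Omega)$. Substituting $g_0$ in \eqref{eq:max} and using \eqref{eq:kappa} and \eqref{eq:g0}, we arrive at
\begin{equation}\label{eq:lower}
\ell(v)\ge\int\big(1-e^{H(\zeta)+C_2A-t}\big)_+\,\mu(d\xi)-Ct^r/d^2-1 .
\end{equation}

\step{Step VII: Integration over $v$.}
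Since $dv\,\mu(d\xi)=\pi^{-r}\vol(d\zeta)$,
\[
\cV(t)=\int_{\{S(v)\text{ spanning}\}}\mu\{\xi:H(\zeta)<t\}\,dv .
\]
The integrand is at most $Ct^r$ and vanishes for $|v|>C_0t$. The set $\{|v|\le C_0t,\ d(v)<\delta\}$ has volume at most $C\delta t^{r-1}$. Together with \eqref{eq:crude}, this shows that the points that are not regular contribute $O(t^{2r-1})$ to both $\cD(t)$ and $\cV(t)$. The terms $Ct^r/d^2+1$ in \eqref{eq:upper} and \eqref{eq:lower} also integrate to $O(t^{2r-1})$.

Divide the regular points into shells $\delta\le d(v)<2\delta$, where $\delta=2^kd_0\le Ct$. On such a shell, $A\asymp A_\delta:=\max(1,t/\delta^2)$.

\smallskip
\emph{Points where $S(v)$ is spanning.} By \eqref{eq:upper}, \eqref{eq:lower} and Lemma \ref{lem:sym}(iii),
\begin{equation}\label{eq:local}
\big|\ell(v)-\mu\{\xi:H(\zeta)<t\}\big|\le\int\min\{1,e^{CA-|H(\zeta)-t|}\}\,\mu(d\xi)+Ct^r/d^2+1 .
\end{equation}
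We claim that, for $s>0$,
\begin{equation}\label{eq:shell}
\vol\{\zeta\in\cC:|H(\zeta)-t|\le s,\ d(\re\zeta)\le\delta\}\le Cs\delta(t+s)^{2r-2}.
\end{equation}
If $s\ge t/2$, the set lies in a ball of radius $Cs$ and in a union of $n$ slabs of width $C\delta$, which gives the claim. If $s<t/2$, then $|\zeta|\asymp t$ on the set, by Lemma \ref{lem:sym}(i). Its directions therefore have spherical measure at most $C\delta/t$. By Lemma \ref{lem:sym}(ii), it meets each ray in a set of length at most $Cs$. Polar coordinates give \eqref{eq:shell}.

Apply \eqref{eq:shell} with $s=CA_\delta+z$, and integrate against $e^{-z}dz$ over $z>0$. It follows that the first term on the right of \eqref{eq:local} integrates over one shell to at most $C\delta A_\delta t^{2r-2}$. The sum of $\delta A_\delta=\max(\delta,t/\delta)$ over the shells is $O(t)$. Hence
\begin{equation}\label{eq:span}
\int_{\{S(v)\text{ spanning}\}}\ell(v)\,dv=\cV(t)+O(t^{2r-1}).
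\end{equation}

\emph{Points where $S(v)$ is not spanning.} Fix a non-spanning $S$ that equals $S(v)$ for some regular $v$. Let $\Pi\ne0$ be the orthogonal projection onto $\{w_i:i\in S\}^\perp$. Since $G_S\Pi=0$,
\[
\sigma_S(\zeta;a)=e^{-|\Pi\zeta|^2/a}\,\sigma_S(\zeta-\Pi\zeta;a).
\]
By \eqref{eq:basic} and $A\le Ct$, the integrand in \eqref{eq:upper} is at most
\[
\min\big\{1,\exp(Ct-c|\xi-\Pi\xi|-c|\Pi\xi|^2/A-c|\Pi v|^2/A)\big\}.
\]
Put $\eta=\sqrt{At}\le Ct$. The integral over $\xi$ is at most $Ct^{r-1}\eta$, and it is at most $1$ unless $|\Pi v|\le C\eta$. So only points with $|\Pi v|\le C\eta$ need to be considered.

Where $d(v)\ge\sqrt t$ we have $\eta\asymp\sqrt t$. These points have volume $O(t^{r-1/2})$ and contribute $O(t^{2r-1})$. On a shell with $\delta\le\sqrt t$ we have $\eta\asymp t/\delta$. The shell has volume $O(\delta t^{r-1})$, so it contributes $O(t^{2r-1})$. There are $O(\log t)$ shells, which proves \eqref{eq:goal} with $h(t)=\log t$.

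Suppose now that (NO) holds. For each $i$, the range of $\Pi$ then contains a unit vector $e$ that is not parallel to $w_i$. The set
\[
\{v:\ |v|\le C_0t,\ |w_i^Tv|<2\delta,\ |e^Tv|\le Ct/\delta\}
\]
has volume $O(t^{r-1})$. The shell therefore contributes only $O(t^{2r-1}/\delta)$. Summing over the shells proves \eqref{eq:goal} with $h(t)=1$.

\step{Step VIII: From $\cD(t)$ to the eigenvalues.}
For a unit vector $\omega\in\cC$, let $\rho_t(\omega)$ solve $H(\rho\omega)=t$. Then
\begin{equation}\label{eq:polar}
\cV(t)=\frac1{2r\pi^r}\int\rho_t(\omega)^{2r}\,d\omega .
\end{equation}
For large $t$, Lemma \ref{lem:sym} gives $\rho_t\asymp t$ and $\partial_t\rho_t\asymp1$, uniformly in $\omega$. Thus $\cV'(t)\asymp t^{2r-1}$.

Let $t_j=-\log\alpha_j\in[0,\infty]$ and $N(t)=\#\{j\ge0:t_j<t\}$. The $j$th term of $\cD(t)$ is $1/(1+e^{t_j-t})$. It differs from $1_{\{t_j<t\}}$ by at most $e^{-|t_j-t|}$, and it increases by at least $ce^{-|t_j-t|}$ when $t$ is replaced by $t+1$. Hence
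\[
|N(t)-\cD(t)|\le C\{\cD(t+1)-\cD(t)\}.
\]
With \eqref{eq:goal}, this gives $N(t)=\cV(t)+O(t^{2r-1}h(t))$. For $t=\cV^{-1}(j)$ and large $j$, we deduce that $N(t-Ch(t))\le j<N(t+Ch(t))$. In other words,
\[
-\log\alpha_j=\cV^{-1}(j)+O\big(h(\cV^{-1}(j))\big).
\]
This proves (c). Finally, by Lemma \ref{lem:sym}(i), the set $\{H<t\}$ lies between the two dilates $(t\pm C\log t)\cB/\sqrt{2\nu}$. So $\cV(t)=(2\pi\nu)^{-r}\vol(\cB)\,\{t+O(\log t)\}^{2r}$, and (b) follows.
\end{proof}

A Harris ergodic chain with a compact Markov operator is geometrically ergodic \cite[Section 4.2]{RKH}. Also, if a DA chain is trace class and an idempotent reversible step on the latent space is inserted, the resulting sandwich chain is trace class, with ordered eigenvalues $\alpha_j^*\le\alpha_j$ \cite{KH}. We obtain the following.

\begin{corollary}\label{cor:ge}
For all $\nu>0$, all data and every proper normal prior, the robit DA chain is geometrically ergodic, and $\sum_j\alpha_j^s<\infty$ for every $s>0$. The same summability holds for each such sandwich chain.
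\end{corollary}

\section{Singular prior precision matrices}\label{sec:flat}

Now let $\Sigma_a$ be positive semidefinite and singular, with prior density proportional to $\exp\{-(\bb-\bb_a)^T\Sigma_a(\bb-\bb_a)/2\}$. This covers flat and partially flat priors. If the posterior is proper, then $\ker X\cap\ker\Sigma_a=\{0\}$, so Algorithm 1 is well defined. Random-walk-type chains cannot be geometrically ergodic for targets with polynomial tails \cite{JT}, and the next proof adapts that idea.

\begin{theorem}\label{thm:flat}
Let $\nu>0$, let $\Sigma_a$ be singular, and assume that the posterior is proper. Then $K$ has no spectral gap. In particular, the DA chain is not geometrically ergodic and $K$ is not compact.
\end{theorem}

\begin{proof}
Take a nonzero $v\in\ker\Sigma_a$ and an index $i$ with $\x_i^Tv\ne0$. Put $U(\bb)=(2y_i-1)\x_i^T\bb$, and rescale $v$ so that $U(v)=1$. Let $P(s)$ be the posterior probability of $\{U>s\}$. This set contains the unit ball centered at $(s+C)v$. On that ball the prior density is bounded below, uniformly in $s$, and the likelihood is at least $cs^{-n\nu}$. Hence
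\begin{equation}\label{eq:tail}
P(s)\ge cs^{-n\nu},\qquad s\ge1 .
\end{equation}

Consider a stationary transition $\bb\to(\mathbf z,\lambda)\to\bb'$. Given $(\mathbf z,\lambda)$, the vectors $\bb$ and $\bb'$ are independent with the same normal law. So $U(\bb)-U(\bb')$ is conditionally centered normal, with variance
\[
2\x_i^T(X^T\Lambda X+\Sigma_a)^{-1}\x_i\le2/\lambda_i .
\]
If $U(\bb)>0$, the observed value $y_i$ has probability at least $1/2$ given $\bb$. The conditional density of $\lambda_i$ given $(\bb,\y)$ is then at most twice the $\mathrm{Gamma}(\nu/2,\nu/2)$ density.

Let $f=\min\{1,(U/s-1)_+\}$. By symmetry,
\[
\langle f,(I-K)f\rangle=\tfrac12\E\{f(\bb)-f(\bb')\}^2\le\E\big[1_{\{U(\bb)>s\}}\{f(\bb)-f(\bb')\}^2\big].
\]
Let $s\to\infty$. The event $\{\lambda_i<s^{-1/2}\}$ contributes $o(P(s))$ to the right side. The event $\{|U(\bb)-U(\bb')|\le\sqrt s\}$ contributes at most $P(s)/s$. The rest has probability at most $2e^{-\sqrt s/4}$, which is $o(P(s))$ by \eqref{eq:tail}.

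On the other hand, $\operatorname{Var}f\ge P(2s)-P(s)^2$. A spectral gap would thus force $P(2s)=o(P(s))$, which contradicts \eqref{eq:tail} along $s=2^k$. A geometrically ergodic reversible chain has a spectral gap \cite{RR,RT}, and the remaining claims follow.
\end{proof}

\begin{corollary}
Let $\nu>0$, let $\Sigma_a$ be positive semidefinite, and assume that the posterior is proper. Then geometric ergodicity, compactness and the trace-class property of the robit DA chain are each equivalent to the positive definiteness of $\Sigma_a$.
\end{corollary}

\section{Illustrations}\label{sec:ill}

We evaluate the formula in Theorem \ref{thm:main}(c) in two settings, and then show that it can fail without (NO). Throughout, $\Sigma_a$ is positive definite and $k_a$ is the function in \eqref{eq:bessel}.

\subsection{Low-dimensional setting: an intercept only}

\begin{corollary}
Let $p=1$ and $\x_i=1$ for all $i$, and suppose that both responses occur. Then
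\[
\alpha_j\asymp j^{(n\nu-2)/8}\exp\big(-\sqrt{2\nu\Sigma_a\,j}\big),\qquad j\ge1 .
\]
\end{corollary}

\begin{proof}
Here $w_i=\pm\Sigma_a^{-1/2}$, and (NO) holds. Let $n_+$ and $n_-$ be the numbers of ones and zeros in $\y$. On the half-plane $\pm\re\zeta>0$ we have $e^{-H(\zeta)}=k_{n_\pm\nu/2}(\Sigma_a^{1/2}|\zeta|)$. By \eqref{eq:bessel}, $\{H<t\}$ consists of two half-discs, with radii
\[
\big\{t+\tfrac12(n_\pm\nu-1)\log t+O(1)\big\}\big/\sqrt{2\nu\Sigma_a}.
\]
Thus $2\nu\Sigma_a\cV(t)=\{t+\frac14(n\nu-2)\log t+O(1)\}^2$, and Theorem \ref{thm:main}(c) gives the result.
\end{proof}

\subsection{High-dimensional setting: linearly independent rows}

When $2\le n\le p$, the assumptions of the next result hold for Lebesgue almost every $X$.

\begin{corollary}
Suppose that $X$ has rank $n$, and that each row of $X\Sigma_a^{-1}X^T$ has a nonzero off-diagonal entry. Then
\[
\alpha_j\asymp j^{(\nu-1)/4}\exp\big\{-\sqrt{2\pi\nu}\,(j/\vol\cB)^{1/(2n)}\big\},\qquad j\ge1 .
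\]
Moreover, with $W=(w_i^Tw_k)_{i,k\le n}$,
\[
\vol\cB=\det(X\Sigma_a^{-1}X^T)\,\vol\Big\{\gamma\in\CC^n:\ \sum_i|\gamma_i|\le1,\ W\re\gamma\in(0,\infty)^n\Big\}.
\]
\end{corollary}

\begin{proof}
The $w_i$ form a basis, and none of them is orthogonal to all the others. So (NO) holds, and only $[n]$ is spanning. Write $\zeta=\sum_i\gamma_i(\zeta)w_i$. This change of variables gives the formula for $\vol\cB$. Since $\zeta^*G^{-1}\zeta=\sum_i|\gamma_i|^2/\lambda_i$, it follows from \eqref{eq:bessel} that
\[
H(\zeta)=\sqrt{2\nu}\,\|\zeta\|_{[n]}-\frac{\nu-1}2\sum_i\log(1+|\gamma_i(\zeta)|)+O(1).
\]
In the notation of \eqref{eq:polar}, we therefore have
\[
\Big|\sqrt{2\nu}\,\|\omega\|_{[n]}\,\rho_t(\omega)-t-\frac{n(\nu-1)}2\log t\Big|
\le C\min\Big\{\log t,\ 1+\sum_i\big|\log|\gamma_i(\omega)|\big|\Big\}.
\]
The second entry of the minimum is integrable over the sphere. Hence
\[
\cV(t)=(2\pi\nu)^{-n}\vol(\cB)\,\big\{t+\tfrac12n(\nu-1)\log t+O(1)\big\}^{2n},
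\]
and Theorem \ref{thm:main}(c) applies.
\end{proof}

In particular, the remainder $O(\log j)$ in Theorem \ref{thm:main}(b) cannot be improved to $o(\log j)$.

\subsection{An exceptional design}

When (NO) fails, the points at which $S(v)$ is not spanning can make a visible contribution. We do not determine the polynomial factor for such designs.

\begin{proposition}
Let $n=p=1$, $\x_1=y_1=\Sigma_a=1$ and $\bb_a=0$. Then $\sup_j\alpha_j\exp\{\cV^{-1}(j)\}=\infty$ for every $\nu>0$.
\end{proposition}

\begin{proof}
We first show that $\ell(-d)\ge ct/d$ for $1\le d\le t^{1/5}$ and large $t$. Let $m$ be an odd integer in $[\varepsilon t,\varepsilon t+2]$, where $\varepsilon$ is a small constant. Let $T_m$ be the Chebyshev polynomial, put $z=2^{-\theta^2/d^2}$, and define
\[
P(\theta)=\{4z(1-z)\}^m\,\frac{T_m(2z-1)}{m(2z-1)}=\sum_{k=m}^{3m}a_kz^k .
\]
Then $\sum_k|a_k|\le C^m$ and $|P(-d)|=1$. The fraction has modulus at most $\min\{1,1/(m|2z-1|)\}$.

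We have $z^k=e^{-l_k\theta^2/2}$ with $1\le l_k\le5m$. Let $q_0$ be the density of $\lambda$. Let $g_k$ equal $\eta^{-2}\sqrt{2\pi/\lambda}/q_0(\lambda)$ on the square $\{0<u<\eta,\ l_k<\lambda<l_k+\eta\}$, and zero elsewhere. Then $\E[g_k\mid\theta]$ is the average of $e^{-\lambda(u-\theta)^2/2}$ over the square, so it is within $C\eta\sqrt m$ of $z^k$. Take $\eta=e^{-Cm}$ and $g=\sum_ka_kg_k$. This function is supported in $\cE$, and for small $\varepsilon$,
\[
\sup_\theta|\E[g\mid\theta]-P(\theta)|\le e^{-m},\qquad \|g\|\le e^{Cm}\le e^{t/4}.
\]

Let $\varpi=\phi/L$, so that $\langle g,\kappa_\theta\rangle=\varpi(\theta)^{1/2}\E[g\mid\theta]$. With $s=\big||\theta|-d\big|$, we have $|2z-1|\ge c\min(1,s/d)$. For $s\le d$,
\[
\varpi(\theta)\{4z(1-z)\}^{2m}\le\varpi(-d)\,e^{Cds-cms^2/d^2}\le C\varpi(-d),
\]
because $d^4\le m$. Hence $\int_{\{s\le d\}}\varpi P^2d\theta\le C\varpi(-d)d/m$. For $s>d$ we have $P^2\le e^{-cm}$. Since $\varpi$ is integrable and $\varpi(-d)\ge e^{-o(t)}$, it follows that
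\[
\|Rg\|^2+e^{-t}\|g\|^2\le C\varpi(-d)\,d/m,\qquad |\langle g,\kappa_{-d}\rangle|^2\ge\varpi(-d)/2 .
\]
Maximizing over multiples of $g$ in \eqref{eq:max} gives $\ell(-d)\ge ct/d$.

Here $S(v)$ is spanning only for $v>0$. So \eqref{eq:span} yields $\cD(t)\ge\cV(t)+ct\log t$ for large $t$. If the supremum in the proposition were finite, we would have $N(t)\le\cV(t+C)+1$ for all $t\ge0$. Then
\[
\cD(t)=\int N(t+s)\,\frac{e^s}{(1+e^s)^2}\,ds\le\cV(t)+O(t),
\]
which is a contradiction.
\end{proof}

\appendix

\section{Estimates for the Student's $t$ and gamma distributions}

\begin{lemma}\label{lem:t}
For every $\nu>0$, we have $F_\nu(-s)\asymp(1+s)^{-\nu}$ on $s\ge0$. The quantity
\[
\Delta(v,x)=\sum_i\big|\log F_\nu(w_i^T(v+x)+b_i)-\log F_\nu(w_i^Tv+b_i)\big|
\]
satisfies $\Delta(v,x)\le C|x|$ and $\Delta(v,x)\le|x|^2+C(1+d(v))^{-2}$.
\end{lemma}

\begin{proof}
We have $F_\nu'(s)\asymp(1+|s|)^{-\nu-1}$. Integration gives the first claim and the bound $0<(\log F_\nu)'(s)\le C/(1+|s|)$. Hence $\Delta\le C|x|$.

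Write $d=d(v)$. If $|w_i^Tx|+|b_i|\le d/2$ for all $i$, then $\Delta\le C|x|/(1+d)\le|x|^2+C(1+d)^{-2}$. Otherwise $d\le C(1+|x|)$. In that case $\Delta-|x|^2\le C|x|-|x|^2$. The right side is bounded above, and it is positive only if $|x|$, and hence $d$, is bounded.
\end{proof}

If $Y\sim\mathrm{Gamma}(a,\nu/2)$, then $\E e^{-s^2/Y}$ is a constant multiple of $s^a\mathsf K_a(\sqrt{2\nu}\,s)$, where $\mathsf K_a$ is the modified Bessel function of the second kind. Since $\mathsf K_a(z)\sim\sqrt{\pi/(2z)}\,e^{-z}$ as $z\to\infty$, for each fixed $a>0$ we have
\begin{equation}\label{eq:bessel}
k_a(s):=\E e^{-s^2/Y}\asymp(1+s)^{a-1/2}e^{-\sqrt{2\nu}\,s},\qquad s\ge0 .
\end{equation}

\begin{lemma}\label{lem:sym}
Let $S$ be spanning.
\begin{enumerate}
\item[(i)] $-\log\sigma_S(\zeta)=\sqrt{2\nu}\,\|\zeta\|_S+O(\log(2+|\zeta|))$.
\item[(ii)] $-\partial_\rho\log\sigma_S(\rho\omega)\asymp1$, uniformly over unit vectors $\omega$ and $\rho\ge C$.
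\item[(iii)] For $a\ge1$, $\sigma_S(\zeta;a)\le e^{Ca}\sigma_S(\zeta)$. If also $a'\ge0$ and $a\sum_Sw_iw_i^T\succeq a'$, then
\[
\E\big[1_{\{\min_S\lambda_i>a\}}\,e^{-\zeta^*(G_S-a')^{-1}\zeta}\big]\ge e^{-Ca}\sigma_S(\zeta).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The quadratic form $\zeta^*G_S^{-1}\zeta$ is the minimum of $\sum_S|\gamma_i|^2/\lambda_i$ over all representations $\zeta=\sum_S\gamma_iw_i$. By the Cauchy--Schwarz inequality it is at least $\|\zeta\|_S^2/\sum_S\lambda_i$. If $\gamma$ attains $\|\zeta\|_S$, we therefore have
\[
\prod_{i\in S}k_{\nu/2}(|\gamma_i|)\le\sigma_S(\zeta)\le k_{|S|\nu/2}(\|\zeta\|_S).
\]
Now apply \eqref{eq:bessel}.

(ii) Laplace transforms are log-convex. So $\chi(s)=-\log\sigma_S(\sqrt s\,\omega)$ is concave, with $\chi(0)=0$, and
\[
\frac{\chi(4\rho^2)-\chi(\rho^2)}{3\rho^2}\le\chi'(\rho^2)\le\frac{\chi(\rho^2)}{\rho^2}.
\]
By (i), both bounds are of order $1/\rho$ for large $\rho$. The derivative in question is $2\rho\chi'(\rho^2)$.

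(iii) We have $\PP(\lambda_i>s)\asymp(1+s)^{\nu/2-1}e^{-\nu s/2}$. Hence $\PP(\lambda_i>s)\le e^{Ca}\PP(\lambda_i>s+a)$ for $s\ge0$ and $a\ge1$. Let $\Phi\ge0$ be nondecreasing in each coordinate on $(a,\infty)^S$. Integrating over level sets, one coordinate at a time, gives
\[
\E\,\Phi\big((\lambda_i+a)_{i\in S}\big)\le e^{Ca}\,\E\big[1_{\{\min_S\lambda_i>a\}}\Phi(\lambda)\big].
\]
For the second claim, take $\Phi=\exp\{-\zeta^*(G_S-a')^{-1}\zeta\}$. The left side is then at least $\sigma_S(\zeta)$. For the first claim, take $\Phi=\exp(-\zeta^*G_S^{-1}\zeta)$, and replace $a$ by a constant multiple $a_1\ge a$ with $a_1\sum_Sw_iw_i^T\succeq a$. The left side is then at least $\sigma_S(\zeta;a)$.
\end{proof}

\section{A Plancherel type inequality for Gaussian wave packets}\label{app:gauss}

Fix $v\in\R^r$ and $A\ge1$, and write $\zeta=v/2+\ii\xi$. For a real symmetric matrix $\Gamma$ with $\|\Gamma\|\le1/(80A)$, put $Q=(I-A\Gamma)^{-1}$ and
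\[
\psi_{\Gamma,\xi}(x)=(\det Q)^{1/2}\exp\Big(-\frac A2x^TQx+\zeta^TQx-\frac12\zeta^T\Gamma Q\zeta\Big).
\]

\begin{lemma}\label{lem:gauss}
\begin{enumerate}
\item[(i)] If $\Gamma\succeq0$ and $Z\sim\cN(0,\Gamma)$, then $\E\psi_{\Gamma,\xi}(x+Z)=\psi_{0,\xi}(x)$. If $\Gamma\preceq0$ and $Z\sim\cN(0,-\Gamma)$, then $\E\psi_{0,\xi}(x+Z)=\psi_{\Gamma,\xi}(x)$.
\item[(ii)] Let $x$ be random, with $v+x\sim\cN(0,I+\Gamma)$. Let $b$ be a bounded measurable function for which the inner integral below converges absolutely. Then, with $C$ depending only on $r$,
\[
\E\Big[e^{A|x|^2/2+A|\Gamma v|^2}\Big|\int b(\xi)\psi_{\Gamma,\xi}(x)\,\mu(d\xi)\Big|^2\Big]
\le C\phi(v)\int|b(\xi)|^2e^{\zeta^*(\Gamma+40A\Gamma^2)\zeta}\mu(d\xi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Choose orthonormal coordinates in which $\Gamma$ is diagonal.

(i) For a scalar $Z\sim\cN(0,s)$, $a\ge0$ and $z\in\CC$, completing the square gives
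\[
\E\,e^{-a(x+Z)^2/2+z(x+Z)}=(1+as)^{-1/2}\exp\frac{-ax^2/2+zx+sz^2/2}{1+as}.
\]
Apply this in each coordinate $k$, with $(a,z)=(A,\zeta_k)/(1-As)$ for the first identity and $(a,z)=(A,\zeta_k)$ for the second.

(ii) Let $\phi_\Gamma$ be the $\cN(0,I+\Gamma)$ density. Consider a coordinate in which $\Gamma$ has eigenvalue $s$, and put $\varkappa=1-As$. Both $\varkappa$ and $1+s$ lie in $[79/80,81/80]$. Up to a bounded term, this coordinate contributes to $\log\{\psi_{\Gamma,0}(x)^2\phi_\Gamma(v+x)/\phi(v)\}$ the amount
\[
\Big(\frac s{2(1+s)}-\frac s{4\varkappa}\Big)v^2+\frac{(1+A)s}{\varkappa(1+s)}\,vx-\Big(\frac A\varkappa+\frac1{2(1+s)}\Big)x^2 .
\]
For either sign of $s$ we have $s/(1+s)\le s\le s/\varkappa$. So the last display is at most
\[
\frac{sv^2}4+3A|svx|-\frac{3Ax^2}4\le\frac{(s+36As^2)v^2}4-\frac{Ax^2}2 .
\]
Summing over the coordinates, we find that
\begin{equation}\label{eq:envelope}
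e^{A|x|^2/2+A|\Gamma v|^2}\,\psi_{\Gamma,0}(x)^2\,\phi_\Gamma(v+x)\le C\phi(v)\,e^{v^T(\Gamma+40A\Gamma^2)v/4}.
\end{equation}
Next,
\[
\psi_{\Gamma,\xi}(x)=\psi_{\Gamma,0}(x)\,e^{\xi^T\Gamma Q\xi/2}\,e^{\ii\xi^TQ(x-\Gamma v/2)}.
\]
Use \eqref{eq:envelope}, and then Plancherel's theorem in the variable $Q(x-\Gamma v/2)$. The left side in (ii) is at most
\[
C\phi(v)\,e^{v^T(\Gamma+40A\Gamma^2)v/4}\int|b(\xi)|^2e^{\xi^T\Gamma Q\xi}\mu(d\xi).
\]
Since $\Gamma Q\preceq\Gamma+2A\Gamma^2$, the result follows.
\end{proof}

\end{document}
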